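\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\sq}{sq}
\DeclareMathOperator{\coker}{coker}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title[Products of monomial ideals]{The regularity of a product of monomial ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
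\subjclass[2020]{13D02, 13F55, 05E45, 05D05, 52A35}
\keywords{Monomial ideal, regularity, linear resolution, symbolic power, face ideal, Leray number, tolerance complex}

\begin{abstract}
We prove that the regularity of a product of monomial ideals is bounded in terms of the regularities of the factors alone, and we determine the best bound up to an absolute constant. If the factors have regularities $a$ and $b$, then the product has regularity at most $\binom{a+b+2}{a+1}-2$, and squarefree ideals with linear resolutions attain a fixed fraction of this number. We obtain corresponding results for ordinary and symbolic powers, and exact bounds for symbolic squares and for products with a monomial prime.

As a consequence, the $t$-tolerance complex of a $d$-Leray complex has Leray number bounded in terms of $d$ and $t$. For $t=1$ we obtain the sharp bound conjectured by Kim and Lew.
\end{abstract}

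\maketitle

\section{Introduction}\label{sec:intro}

Sums and intersections of monomial ideals behave well with respect to Castelnuovo--Mumford regularity. Kalai and Meshulam~\cite{KM} in the squarefree case, and Herzog~\cite{He} in general, showed that $\reg(I+J)\le\reg I+\reg J-1$ and $\reg(I\cap J)\le\reg I+\reg J$. Products are less well understood. Conca and Herzog~\cite{CH} proved $\reg(IJ)\le\reg I+\reg J$ when $\dim R/I\le1$, and Chardin, Minh, and Trung~\cite{CMT} proved it for monomial complete intersections. However, Terai and Sturmfels~\cite{St} found monomial ideals with $\reg I=3$ and $\reg I^2=7$, and~\cite{CH} contains monomial ideals of regularities $1$ and $3$ whose product has regularity $5$. These examples leave a basic problem: is $\reg(IJ)$ bounded by \emph{some} function of $\reg I$ and $\reg J$, and if so, how fast must that function grow?

To our knowledge, neither part of this problem has been answered. The general estimates of Hoa and Trung~\cite{HT} and of Herzog, Hoa, and Trung~\cite{HHT} involve quantities, such as the degree of the least common multiple of the generators, that regularity does not control. The eventual linearity of $\reg I^s$, due to Cutkosky, Herzog, and Trung~\cite{CHT} and to Kodiyalam~\cite{Ko}, concerns one ideal at a time. For edge ideals of graphs, Dupont Garc\'ia and Mart\'inez-Bernal~\cite{DM} recently gave a common formula for $\reg I^s$ and $\reg I^{(s)}$, which implies the bound $\reg I+2s-2$; see also Chen and Hu~\cite{CHu}. We will see that higher degrees behave very differently.

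We solve the problem here. If $I$ and $J$ are monomial ideals of regularities $a$ and $b$, in any number of variables and over any field, then
\[
    \reg(IJ)\le\binom{a+b+2}{a+1}-2.
\]
Moreover, for all $a$ and $b$ there are squarefree ideals with linear resolutions for which $\reg(IJ)\ge\frac1{120}\binom{a+b+2}{a+1}$ (Theorem~\ref{thm:product}). When $a=1$, the exact maximum is $\lfloor(b+1)^2/4\rfloor+1$ (Theorem~\ref{thm:prime}), so the example of Conca and Herzog is extremal. For fixed $s\ge2$, the maximum of $\reg I^s$ over monomial ideals of regularity $r$ has order $\binom{sr}{r}$ (Theorem~\ref{thm:power}). For squares, this order is $4^r/\sqrt r$.

The problem for symbolic powers has been raised in combinatorial geometry, in a different language. The \emph{$t$-tolerance complex} $\mT_t(\Delta)$ of a simplicial complex $\Delta$ consists of the sets that become faces of $\Delta$ after at most $t$ vertices are deleted. Motivated by the tolerant Helly theorem of Montejano and Oliveros~\cite{MO}, Kim and Lew~\cite{KL} conjectured that $\mT_t(\Delta)$ is $(\eta(d+1,t+1)-1)$-Leray whenever $\Delta$ is $d$-Leray, where $\eta$ is the Erd\H{o}s--Gallai number. They obtained a bound in terms of $d$ and $t$ only under the stronger hypothesis that $\Delta$ is $d$-collapsible. For $t=1$ their bound is $d^2+2d$, which they improved to the conjectured value when $d=2$. We give a bound for all $d$-Leray complexes, and we prove the conjecture for $t=1$ and every $d$ (Corollary~\ref{cor:tolerance}). For $t\ge2$ we do not reach the conjectured constant, but we come within a factor of $12$ whenever $t\le d$.

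Our lower bounds use an exchange property shared with the uniform face ideal of Cook~\cite{Co}. There a face is encoded by a monomial recording both its absent and its present vertices, and a nesting condition allows presence to be exchanged for absence. The exchange yields linear quotients, while multiplication of monomials adds the encoded data. We keep the absence variables and the exchange, but allow any nested labels in place of the presence variables. The exchange keeps the regularity small however unrelated the labels of the facets are. Multiplication by a second ideal can then supply the missing absence variables, and so expose an exponentially large complete intersection formed by the labels.

The upper bounds come from recording the membership of a monomial in each of a family of colon ideals. The homological tool is a degreewise product of modules, which on free resolutions is the construction of Herzog~\cite{He}. The combinatorial tools are the skew set-pair theorem of Frankl~\cite{Fr} and Kalai~\cite{Ka}, and a peeling argument of Tuza~\cite{Tu}. Lew~\cite{Le} earlier used the set-pair theorem to bound the collapsibility of certain complexes of hypergraphs.

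Section~\ref{sec:prelim} collects the algebraic and combinatorial background. In Section~\ref{sec:labelled}, we introduce labelled face ideals and derive the lower bounds. In Section~\ref{sec:degreewise}, we develop the degreewise product, which we use in Section~\ref{sec:upper} to prove the general upper bounds. Section~\ref{sec:exact} contains the two exact results, and Section~\ref{sec:tolerance} treats tolerance complexes.

\section{Preliminaries}\label{sec:prelim}

This section fixes notation and lists the known results on which we rely. We write $\NN=\{0,1,2,\ldots\}$ and $[n]=\{1,\ldots,n\}$.

\subsection{Free resolutions \& regularity}\label{sub:reg}~

Let $K$ be a field and $R=K[x_1,\ldots,x_n]$. Except in Example~\ref{exa:nonmonomial}, modules are finitely generated and $\NN^n$-graded. For $\alpha,\beta\in\NN^n$, we write $|\alpha|$ for the sum of the entries, and $\alpha\wedge\beta$ and $\alpha\vee\beta$ for the componentwise minimum and maximum. The \emph{regularity} $\reg M$ is the maximum of $|\beta|-i$ over the summands $R(-\beta)$ of the terms $F_i$ in the minimal free resolution of $M$. We set $\reg0=-\infty$. For a monomial ideal $I$, let $\sq(I)$ be the ideal generated by the squarefree monomials in $I$.

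We use the following standard facts.
\begin{itemize}
\item[(R1)] If $0\to M'\to M\to M''\to0$ is exact, then $\reg M\le\max\{\reg M',\reg M''\}$.
\item[(R2)] If $0\to M_p\to\cdots\to M_0\to M\to0$ is exact, then $\reg M\le\max_i(\reg M_i-i)$. If $0\to M\to M^0\to\cdots\to M^p\to0$ is exact, then $\reg M\le\max_i(\reg M^i+i)$.
\item[(R3)] A module annihilated by some of the variables has the same regularity over $R$ as over the polynomial ring in the remaining variables.
\item[(R4)] If $r\ge\reg I$, then the truncation $I_{\ge r}$ has an $r$-linear resolution~\cite{EG}.
\item[(R5)] The multigraded Betti numbers of $\sq(I)$ are those of $I$ in the squarefree multidegrees~\cite[Lemma~4.4]{HHZ}. In particular, $\reg\sq(I)\le\reg I$.
\end{itemize}

\subsection{Monomials as sets}\label{sub:sets}~

Let $\Omega=[n]\times\NN$, which we view as a supply of infinitely many copies of each variable. For a finite set $U\subseteq\Omega$, let $x^U=\prod_{(i,j)\in U}x_i$, and let $\deg U\in\NN^n$ be its exponent vector. Given a monomial ideal $I$, an \emph{$I$-set} is a finite set $E\subseteq\Omega$ such that $x^E$ is a minimal generator of $I$. Every $I$-set has at most $\reg I$ elements.

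Thus $x^U\in I$ if and only if $U$ contains an $I$-set. Further, $x^U\in I_1\cdots I_s$ if and only if $U$ contains pairwise disjoint sets $E_1,\ldots,E_s$ such that $E_i$ is an $I_i$-set.

If $I$ is squarefree, then its \emph{$s^{\rm th}$ symbolic power} $I^{(s)}$ is the intersection of the ideals $P^s$, where $P$ runs over the minimal primes of $I$. Now $x^U\in P^s$ exactly when $U$ contains at least $s$ copies of variables of $P$. Hence
\begin{equation}\label{eq:symbolic}
    x^U\in I^{(s)}\iff x^{U\setminus C}\in I\text{ for all }C\subseteq U\text{ with }|C|\le s-1.
\end{equation}

\subsection{Skew set-pair systems}\label{sub:skew}~

A \emph{skew $(r,q)$-system} is a sequence $(E_1,C_1),\ldots,(E_N,C_N)$ of pairs of sets such that $|E_j|\le r$, $|C_j|\le q$, and $E_j\cap C_j=\emptyset$ for all $j$, while $E_i\cap C_j\ne\emptyset$ for all $i<j$.

\begin{theorem}[{\cite{Fr,Ka}}]\label{thm:skew}
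A skew $(r,q)$-system has at most $\binom{r+q}{r}$ terms.
\end{theorem}

We also need to count elements. The next estimate comes from the method of Tuza~\cite{Tu}; see Nagy and Patk\'os~\cite{NP} for the skew setting. We include the short proof.

\begin{lemma}\label{lem:tuza}
In a skew $(r,q)$-system, $|E_1\cup\cdots\cup E_N|\le\binom{r+q+1}{r}-1$.
\end{lemma}
\begin{proof}
We use induction on $r$, the case $r=0$ being clear. A subsequence of a skew system is a skew system. So we may assume that no $E_j$ can be omitted without shrinking the union. Then each $E_j$ has an element $v_j$ lying in no other $E_i$. Put $E_j'=E_j\setminus\{v_j\}$.

Choose a minimal set $S\subseteq[N]$ with $\bigcup_{j\in S}E_j'=\bigcup_{j\in[N]}E_j'$. For distinct $i,j\in S$, the set $E_i'\setminus E_j'$ is nonempty. For $j\in S$, form $C_j'$ from $C_j$ by replacing each $v_i\in C_j$ with $i\in S$ by an element of $E_i'\setminus E_j'$; note that $v_j\notin C_j$. Then $|C_j'|\le q$ and $C_j'\cap E_j'=\emptyset$. Let $i<j$ be in $S$. An element of $E_i\cap C_j$ either equals $v_i$, and has been replaced by an element of $E_i'$, or lies in $E_i'$ and has been kept. Hence the pairs $(E_j',C_j')$ with $j\in S$ form a skew $(r-1,q)$-system. By induction and Theorem~\ref{thm:skew},
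\[
    |E_1\cup\cdots\cup E_N|\le N+\binom{r+q}{r-1}-1\le\binom{r+q+1}{r}-1.\qedhere
\]
\end{proof}

\section{Labelled face ideals}\label{sec:labelled}

In this section, we define a variant of the uniform face ideals of~\cite{Co} and produce ideals with linear resolutions whose products have large regularity. For $\sigma\subseteq[m]$, we write $\bar\sigma=[m]\setminus\sigma$ and $x_\sigma=\prod_{i\in\sigma}x_i$.

\subsection{Nested labellings}\label{sub:nested}~

\begin{definition}\label{def:labelled}
Let $\Delta$ be a simplicial complex on $[m]$. A \emph{nested labelling} $\mu$ assigns to each face $\sigma$ a monomial $\mu_\sigma$, in variables other than $x_1,\ldots,x_m$, so that $\mu_\sigma$ divides $\mu_\tau$ whenever $\sigma\subseteq\tau$. The \emph{labelled face ideal} is
\[
    I(\Delta,\mu)=(g_\sigma:\sigma\in\Delta),\qquad\text{where }g_\sigma=x_{\bar\sigma}\,\mu_\sigma.
\]
\end{definition}

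The labels $\mu_\sigma=\prod_{i\in\sigma}y_i$ give the uniform face ideal of $\Delta$ for the singleton colouring. The exchange property of that ideal holds for every nested labelling.

\begin{lemma}\label{lem:exchange}
Let $\mu$ be a nested labelling of $\Delta$, and let $\Gamma\subseteq\Delta$ be a subcomplex containing $\emptyset$. If $\reg I(\Gamma,\mu)\le r$ and $g_\tau$ has degree at most $r$ for all $\tau\in\Delta\setminus\Gamma$, then $\reg I(\Delta,\mu)\le r$.
\end{lemma}
\begin{proof}
Adding faces in order of size, we may assume that $\Delta\setminus\Gamma=\{\tau\}$. If $i\in\tau$, then $g_{\tau\setminus\{i\}}$ divides $x_ig_\tau$. If $\sigma\in\Gamma$, then there is an $i\in\tau\setminus\sigma$, and $x_i$ divides $g_\sigma$ but not $g_\tau$. Hence $I(\Gamma,\mu):g_\tau=(x_i:i\in\tau)$. The regularity of $I(\Delta,\mu)/I(\Gamma,\mu)$ is therefore the degree of $g_\tau$, and (R1) applies.
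\end{proof}

We now give pairwise coprime labels to the facets of a skeleton of a simplex. Let $V_j$ be the ideal generated by the squarefree monomials of degree $j$ in $x_1,\ldots,x_m$. It has a $j$-linear resolution for $1\le j\le m$, by (R4) and (R5).

\begin{construction}\label{con:H}
Let $k\ge0$, $t\ge1$, and $p\ge1$, and set $m=k+t$. Let $\Delta$ consist of the subsets of $[m]$ with at most $t$ elements. Label each facet $\sigma$ by a product $z_\sigma$ of $p$ new variables, using disjoint sets of variables for distinct facets. Label all other faces by $1$. Thus
\[
    I(\Delta,\mu)=V_{k+1}+(x_{\bar\sigma}z_\sigma:|\sigma|=t).
\]
Define $H(k,t,p)$ to be the ideal generated by the squarefree monomials of degree $k+p$ in $I(\Delta,\mu)$.
\end{construction}

Lemma~\ref{lem:exchange}, with $\Gamma$ the set of non-facets, gives $\reg I(\Delta,\mu)\le k+p$. By (R4) and (R5), the squarefree ideal $H(k,t,p)$ has a $(k+p)$-linear resolution. The supports of the monomials $x_{\bar\sigma}z_\sigma$ form a classical extremal configuration for critical hypergraphs; see~\cite{Tu}.

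\subsection{Products \& powers with large regularity}\label{sub:lower}~

After multiplication, every facet contributes to the regularity.

\begin{proposition}\label{pro:lower}
Let $H=H(k,t,p)$ and $m=k+t$. Then the following hold.
\begin{enumerate}
\item $\reg(V_tH)\ge m+1+(p-1)\binom mt$.
\item $H^{(t+1)}$ has a squarefree minimal generator of degree $m+p\binom mt$.
\item If $p=2$ and $m=sk$, where $s\ge2$ and $k\ge1$, then $\reg H^s\ge\frac1s\binom{sk}{k}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Every monomial of $H$ involves at least $k$ of the variables $x_i$. If it involves exactly the $k$ variables indexed by $\bar\sigma$, then it is divisible by $x_{\bar\sigma}z_\sigma$, which itself lies in $H$. We use this observation in all three parts.

(i) If $|\sigma|=t$, $g\in H$, and $x_\sigma g$ is a squarefree monomial, then $x_{\bar\sigma}z_\sigma$ divides $g$. Hence $\sq(V_tH)=x_{[m]}\cdot(z_\sigma:|\sigma|=t)$. The second factor is a complete intersection of $\binom mt$ forms of degree $p$, so its regularity is $1+(p-1)\binom mt$. Now use (R5).

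(ii) Let $w$ be the product of all $m+p\binom mt$ variables. Delete at most $t$ variables from $w$. If fewer than $t$ of them are among the $x_i$, then the remaining monomial lies in $V_{k+1}$. Otherwise it is divisible by some $x_{\bar\sigma}z_\sigma$. Since it is squarefree of degree at least $k+p$, in both cases it lies in $H$. So $w\in H^{(t+1)}$ by~\eqref{eq:symbolic}.

On the other hand, if $\sigma$ is a facet and $z$ is a variable dividing $z_\sigma$, then $w/(x_\sigma z)\notin H$. Every variable $y$ divides some such $x_\sigma z$, which has degree $t+1$. Hence $w/y\notin H^{(t+1)}$ by~\eqref{eq:symbolic}.

(iii) We have $\sq(H^s)=x_{[m]}Q$, where $Q$ is generated by the products $z_{\sigma_1}\cdots z_{\sigma_s}$ such that $\bar\sigma_1,\ldots,\bar\sigma_s$ partition $[m]$. Let $Q_0$ be the ideal obtained by regarding each $z_\sigma$ as a single variable, and let $h$ be its height. Then some family of $h$ sets of size $k$ contains a block of every partition of $[m]$ into sets of size $k$. A given $k$-set is a block of a uniformly random such partition with probability $s/\binom{sk}{k}$. Thus $h\ge\frac1s\binom{sk}{k}$.

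The ideal $Q_0$ has projective dimension at least $h-1$. So it has a nonzero Betti number in homological degree $h-1$ and total degree at least $s+h-1$. The $z_\sigma$ form a regular sequence of quadrics, so passing from $Q_0$ to $Q$ doubles all degrees in the minimal free resolution. Hence $\reg Q\ge2(s+h-1)-(h-1)\ge h$, and (R5) finishes the proof.
\end{proof}

\begin{example}\label{exa:large}
Take $k=t=10$ and $p=2$. The ideals $V_{10}$ and $H$ have linear resolutions, with regularities $10$ and $12$. Their product has regularity at least $21+\binom{20}{10}=184777$, and $\reg H^2\ge92378$.
\end{example}

The next estimate is used to choose the parameter $k$.

\begin{lemma}\label{lem:binomial}
If $r,t\ge1$, then $(r-k)\binom{k+t}{t}\ge\frac16\binom{r+t}{t+1}$ for some $k$ with $0\le k<r$.
\end{lemma}
\begin{proof}
Let $c=\lfloor r/(2t)\rfloor$ and $k=r-1-c\ge0$. Then
\[
    \binom{k+t}{t}\Big/\binom{r-1+t}{t}=\prod_{j=1}^t\Bigl(1-\frac{c}{r-1+j}\Bigr)\ge1-\frac{tc}{r}\ge\frac12.
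\]
Further, $r<2t(c+1)$, and so $\binom{r+t}{t+1}\big/\binom{r-1+t}{t}=\frac{r+t}{t+1}\le3(c+1)=3(r-k)$.
\end{proof}

\section{The degreewise product}\label{sec:degreewise}

In this section, we extend intersections and colons from monomial ideals to modules. Both extensions are exact functors.

\begin{definition}\label{def:degreewise}
Let $M$ and $N$ be modules, and let $u\in\NN^n$. The \emph{degreewise product} $M\odot N$ has components $(M\odot N)_w=M_w\otimes_KN_w$, with $x_i$ acting as $x_i\otimes x_i$. The \emph{colon module} $M:u$ has components $(M:u)_w=M_{u+w}$ for $w\in\NN^n$, with the action inherited from $M$. For a finite set $U\subseteq\Omega$, we write $M:U$ for $M:\deg U$.
\end{definition}

The following rules are checked one multidegree at a time:
\begin{align*}
    R(-\alpha)\odot R(-\beta)&\cong R(-(\alpha\vee\beta)), & R(-\beta):u&\cong R(-(\beta-\beta\wedge u)),\\
    R(-\gamma)\odot M&\cong(M:\gamma)(-\gamma), & (M\odot N):u&\cong(M:u)\odot(N:u).
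\end{align*}
Also $(M:u):v=M:(u+v)$. The first row and exactness show that both operations preserve finite generation. For monomial ideals $I$ and $J$, we have $I\odot J\cong I\cap J$ and $R/I\odot R/J\cong R/(I+J)$. Further, $I:u$ is the usual colon ideal $I:x^u$, and $(R/I):u\cong R/(I:x^u)$.

Applying the colon operation to a free resolution gives a free resolution whose shifts are no larger. Therefore,
\begin{equation}\label{eq:monotone}
    \reg(M:v)\le\reg(M:u)\quad\text{whenever }u\le v.
\end{equation}

The next lemma removes a colon ideal from a degreewise product. In exchange, we pay a bounded amount and take the colon by a single generator.

\begin{lemma}\label{lem:witness}
Let $I$ be a nonzero monomial ideal with $\reg I\le r$, let $M$ be a module, and let $C\subseteq U$ be finite subsets of $\Omega$. There is an $I$-set $E$, disjoint from $C$, such that
\[
    \reg\bigl((I:(U\setminus C))\odot M\bigr)\le r-|E\cap U|+\reg\bigl(M:(E\setminus U)\bigr).
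\]
\end{lemma}
\begin{proof}
Let $v=\deg(U\setminus C)$, and let $F$ be the minimal free resolution of $I$. The complex $(F:v)\odot M$ is a finite left resolution of $(I:v)\odot M$. A summand $R(-\beta)$ of $F_i$ contributes the summand $(M:\gamma)(-\gamma)$, where $\gamma=\beta-\beta\wedge v$. By (R2), for one such summand we have
\[
    \reg((I:v)\odot M)\le|\gamma|-i+\reg(M:\gamma)\le r-|\beta\wedge v|+\reg(M:\gamma).
\]
Since $x^\beta\in I$, some minimal generator $x^e$ of $I$ divides $x^\beta$. Form a set $E$ of degree $e$ from a subset of $U\setminus C$ of degree $e\wedge v$ and further elements outside $U$. Then $E\cap C=\emptyset$ and $|E\cap U|=|e\wedge v|\le|\beta\wedge v|$. Moreover, $\deg(E\setminus U)=e-e\wedge v\le\gamma$. The claim follows from~\eqref{eq:monotone}.
\end{proof}

\section{Upper bounds}\label{sec:upper}

In this section, we prove one bound for a broad class of ideals, and then specialise it to products, powers, and symbolic powers.

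\subsection{Controlled ideals}\label{sub:controlled}~

Fix nonzero monomial ideals $I_1,\ldots,I_c$ and integers $q_1,\ldots,q_c\ge0$.

\begin{definition}\label{def:controlled}
Let $U\subseteq\Omega$ be finite. A \emph{test at $U$} is a pair $\theta=(i,C)$ with $i\in[c]$, $C\subseteq U$, and $|C|\le q_i$. Its \emph{test ideal} is $L_U(\theta)=I_i:(U\setminus C)$. The test is \emph{open at $U$} if $L_U(\theta)\ne R$, that is, if $C$ meets every $I_i$-set contained in $U$.

A monomial ideal $J$ is \emph{controlled by $(I_1,q_1),\ldots,(I_c,q_c)$} if, for every finite $U$ with $x^U\notin J$,
\[
    J:U\subseteq\sum_{\theta\text{ open at }U}L_U(\theta).
\]
\end{definition}

The number of tests grows with $U$, so we cannot afford to pay for each of them. The point of the following proof is that the condition of being absent from a test ideal can be imposed or lifted at no cost.

\begin{theorem}\label{thm:controlled}
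Let $J$ be controlled by $(I_1,q_1),\ldots,(I_c,q_c)$. If $\reg I_i\le r_i$ and $I_i$ is generated in degrees at most $\delta_i$, then
\[
    \reg J\le\sum_{i=1}^c\min\left\{\binom{r_i+q_i+1}{r_i}-1,\ r_i\binom{\delta_i+q_i}{\delta_i}\right\}.
\]
\end{theorem}
\begin{proof}
A \emph{move from $U$} consists of a test $(i,C)$ that is open at $U$ together with an $I_i$-set $E$ disjoint from $C$. The move leads to $U\cup E$, and its \emph{cost} is $r_i-|E\cap U|\ge0$. A \emph{run} is a sequence of moves, possibly empty, in which each move starts where the preceding one ends.

We first bound the length and the total cost of a run. Fix $i$, and let $(E_1,C_1),\ldots,(E_N,C_N)$ come from the moves with index $i$, in order. If $j<l$, then $E_j$ is an $I_i$-set inside the set at which $(i,C_l)$ is open, and so $E_j$ meets $C_l$. Thus these pairs form a skew $(\delta_i,q_i)$-system. By Theorem~\ref{thm:skew}, $N\le\binom{\delta_i+q_i}{\delta_i}$, and these moves cost at most $r_i\binom{\delta_i+q_i}{\delta_i}$ in total.

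Next, enlarge each $E_j$ to a set $\tilde E_j$ of size $r_i$, using elements that occur nowhere else. This yields a skew $(r_i,q_i)$-system. The $j^{\rm th}$ move costs at most $|\tilde E_j\setminus(\tilde E_1\cup\cdots\cup\tilde E_{j-1})|$. By Lemma~\ref{lem:tuza}, the moves with index $i$ also cost at most $\binom{r_i+q_i+1}{r_i}-1$ in total.

Let $\ell(U)$ be the maximum length, and $\Phi(U)$ the maximum total cost, of a run from $U$. Both are finite and nonnegative, and it suffices to show that $\reg J\le\Phi(\emptyset)$. For any set $\mN$ of tests at $U$, define
\[
    M(U,\mN)=(J:U)\odot\Bigl(R\Big/\sum_{\theta\in\mN}L_U(\theta)\Bigr).
\]
If $U\subseteq U'$, then $\mN$ is also a set of tests at $U'$, and $M(U,\mN):(U'\setminus U)\cong M(U',\mN)$. We prove by induction on $\ell(U)$ that
\begin{equation}\label{eq:claim}
    \reg M(U,\mN)\le\Phi(U)\quad\text{for all }\mN.
\end{equation}
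If $\mN$ contains a test that is not open at $U$, then $M(U,\mN)=0$. So we need only consider sets of open tests.

Let $\theta=(i,C)$ be open at $U$, and put $N_\theta=L_U(\theta)\odot M(U,\mN)$. Lemma~\ref{lem:witness} provides an $I_i$-set $E$, disjoint from $C$, with
\[
    \reg N_\theta\le r_i-|E\cap U|+\reg M(U\cup E,\mN).
\]
Together $\theta$ and $E$ form a move from $U$, so $\ell(U\cup E)<\ell(U)$. By induction, the right side is at most $r_i-|E\cap U|+\Phi(U\cup E)\le\Phi(U)$.

Taking the degreewise product of $M(U,\mN)$ with $0\to L_U(\theta)\to R\to R/L_U(\theta)\to0$ gives the exact sequence
\[
    0\longrightarrow N_\theta\longrightarrow M(U,\mN)\longrightarrow M(U,\mN\cup\{\theta\})\longrightarrow0.
\]
By (R1) and (R2), the inequality in~\eqref{eq:claim} holds for $\mN$ if and only if it holds for $\mN\cup\{\theta\}$. It is thus enough to verify it for a single set of open tests. If $x^U\in J$, take $\mN=\emptyset$; then $M(U,\mN)=R$ has regularity $0$. If $x^U\notin J$, take $\mN$ to be the set of all open tests; then $M(U,\mN)=0$, since $J$ is controlled.

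This proves~\eqref{eq:claim}. As $M(\emptyset,\emptyset)=J$, the theorem follows.
\end{proof}

Products are controlled by their factors. The replacement argument is the one familiar from representative families of sets; see~\cite{Mo}.

\begin{lemma}\label{lem:control}
Let $I$ and $I_1,\ldots,I_s$ be nonzero monomial ideals generated in degrees at most $\delta$ and $\delta_1,\ldots,\delta_s$, respectively, and set $D=\delta_1+\cdots+\delta_s$.
\begin{enumerate}
\item $I_1\cdots I_s$ is controlled by $(I_1,D-\delta_1),\ldots,(I_s,D-\delta_s)$.
\item $I^s$ is controlled by $(I,(s-1)\delta)$.
\item If $I$ is squarefree, then $I^{(s)}$ is controlled by $(I,s-1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $J=I_1\cdots I_s$. Suppose that some monomial of $J:U$ lies in no ideal $L_U(\theta)$ with $\theta$ open; we show that $x^U\in J$. Write that monomial as $x^{W\setminus U}$, where $W\supseteq U$. Then for every test $(i,C)$ at $U$, if $W\setminus C$ contains an $I_i$-set, so does $U\setminus C$.

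Choose pairwise disjoint $I_i$-sets $E_i\subseteq W$. For $i=1,\ldots,s$ in turn, let $C=U\cap\bigcup_{j\ne i}E_j$, using the current sets $E_j$. As $|C|\le D-\delta_i$ and $E_i\subseteq W\setminus C$, we can replace $E_i$ by an $I_i$-set in $U\setminus C$. The sets remain pairwise disjoint, and at the end they all lie in $U$. Thus $x^U\in J$.

(ii) When the factors in (i) coincide, so do their test ideals.

(iii) If $x^U\notin I^{(s)}$, then~\eqref{eq:symbolic} provides a set $C\subseteq U$ with $|C|\le s-1$ and $x^{U\setminus C}\notin I$. This is an open test, and $I^{(s)}:U\subseteq I:(U\setminus C)$, again by~\eqref{eq:symbolic}.
\end{proof}

\subsection{Products, powers \& symbolic powers}\label{sub:main}~

We can now match the upper bounds with the examples of Section~\ref{sec:labelled}.

\begin{theorem}\label{thm:product}
Let $a,b\ge1$. If $I$ and $J$ are monomial ideals with $\reg I\le a$ and $\reg J\le b$, then
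\[
    \reg(IJ)\le\binom{a+b+2}{a+1}-2.
\]
Conversely, there are squarefree monomial ideals $I$ and $J$, with $a$-linear and $b$-linear resolutions, such that $\reg(IJ)\ge\frac1{120}\binom{a+b+2}{a+1}$.
\end{theorem}
\begin{proof}
We may assume that $I$ and $J$ are nonzero. By Lemma~\ref{lem:control}, $IJ$ is controlled by $(I,b)$ and $(J,a)$. Theorem~\ref{thm:controlled} gives
\[
    \reg(IJ)\le\binom{a+b+1}{a}+\binom{a+b+1}{b}-2=\binom{a+b+2}{a+1}-2.
\]

For the converse, assume that $a\le b$. The case $b=1$ is trivial, so let $b\ge2$. Choose $k\le b-2$ by Lemma~\ref{lem:binomial}, applied with $r=b-1$ and $t=a$. Take $I=V_a$ and $J=H(k,a,b-k)$. By Proposition~\ref{pro:lower}(i),
\[
    \reg(IJ)\ge(b-1-k)\binom{k+a}{a}\ge\frac16\binom{a+b-1}{a+1}.
\]
Finally,
\[
    \binom{a+b+2}{a+1}\Big/\binom{a+b-1}{a+1}=\frac{(a+b+2)(a+b+1)(a+b)}{(b+1)\,b\,(b-1)}\le\frac{4(2b+1)}{b-1}\le20.\qedhere
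\]
\end{proof}

For a fixed exponent, the bounds for powers also agree up to a constant.

\begin{theorem}\label{thm:power}
Let $s\ge2$. If $I$ is a monomial ideal of regularity $r\ge1$ generated in degrees at most $\delta$, then
\[
    \reg I^s\le\min\left\{\binom{sr+1}{r}-1,\ r\binom{s\delta}{\delta}\right\}.
\]
For each $r\ge3$, some squarefree monomial ideal with an $r$-linear resolution has $\reg I^s\ge\frac1s\binom{s(r-2)}{r-2}$. In particular, for fixed $s$ the maximum of $\reg I^s$ has order $\binom{sr}{r}$ as $r\to\infty$.
\end{theorem}
\begin{proof}
We may take $\delta\le r$. The upper bound then follows from Lemma~\ref{lem:control}(ii) and Theorem~\ref{thm:controlled}. The lower bound is Proposition~\ref{pro:lower}(iii) with $k=r-2$, and the last claim follows from Stirling's formula.
\end{proof}

Symbolic powers with a fixed exponent have only polynomial growth in $r$.

\begin{theorem}\label{thm:symbolic}
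Let $s\ge2$ and $r\ge1$. If $I$ is a squarefree monomial ideal with $\reg I\le r$, then
\[
    \reg I^{(s)}\le\binom{r+s}{s}-1.
\]
Conversely, there is a squarefree monomial ideal $I$ with an $r$-linear resolution such that $I^{(s)}$ has a squarefree minimal generator of degree at least $\frac{r}{6(r+s)}\binom{r+s}{s}$.
\end{theorem}
\begin{proof}
The upper bound follows from Lemma~\ref{lem:control}(iii) and Theorem~\ref{thm:controlled}. For the converse, choose $k$ by Lemma~\ref{lem:binomial} with $t=s-1$, and take $I=H(k,s-1,r-k)$. Proposition~\ref{pro:lower}(ii) gives a generator of degree at least $\frac16\binom{r+s-1}{s}=\frac{r}{6(r+s)}\binom{r+s}{s}$.
\end{proof}

No bound of the kind in Theorem~\ref{thm:product} holds for arbitrary homogeneous ideals. The following example is in the spirit of Ullery's construction~\cite{Ul}.

\begin{example}\label{exa:nonmonomial}
Let $X$ be a $p\times p$ matrix of variables, where $p\ge3$. Set $S=K[X,z]$ and $R=S[y_1,\ldots,y_p]$. Let $Y=(y_1,\ldots,y_p)$ and $f_j=\sum_iX_{ij}y_i$, and put
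\[
    I=Y^2+zY+(f_1,\ldots,f_p).
\]
The module $Y/I$ is the cokernel of $X$ over $K[X]$, generated in degree $1$. Its regularity is $1$, so $\reg I=2$.

Define $\varphi\colon S\to K[u,v]$ by sending $X_{ii}$ to $u$ and $X_{i,i+1}$ to $v$ for $i<p$, and all other variables to $0$. The ideal $J=(\ker\varphi)R$ is generated by linear forms, so $\reg J=1$.

The part of $I$ of degree one in the $y_i$ is generated over $S$ by the $f_j$ and the $zy_i$. Since $X$ is injective modulo $z$, the relations are generated by $z\cdot f_j=\sum_iX_{ij}\cdot zy_i$. Hence the part of $I/JI$ of lowest degree in the $y_i$ is $(K[u,v]^p\oplus\coker\varphi(X))(-2)$, and its minimal resolution over $S$ is the corresponding strand of the minimal resolution of $I/JI$. The kernel of $\varphi(X)$ is generated by one vector with entries of degree $p-1$. Therefore $\reg(I/JI)\ge p$, and so $\reg(JI)\ge p+1$.
\end{example}

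\section{Two exact bounds}\label{sec:exact}

In this section, we determine the exact maximum in Theorem~\ref{thm:product} for $a=1$, and in Theorem~\ref{thm:symbolic} for $s=2$. Both values come from a single estimate.

\subsection{A splitting argument}\label{sub:splitting}~

Let $A\subseteq[n]$ and $R'=K[x_i:i\notin A]$. For a monomial ideal $I$ and $\beta\in\NN^A$, let $I_\beta=(I:x^\beta)\cap R'$. Writing $\eps_v$ for the unit vectors, define the $R'$-module
\[
    M_\beta=I_\beta\Big/\sum_{v:\,\beta_v>0}I_{\beta-\eps_v}.
\]

\begin{proposition}\label{pro:split}
Suppose that $\reg I\le r$. Then $\reg M_0\le r$. If $\beta$ has $k\ge1$ nonzero entries, then $\reg M_\beta\le k(r-|\beta|)$, and $M_\beta=0$ unless $|\beta|\le r$.
\end{proposition}
\begin{proof}
Let $F$ be the minimal free resolution of $I$, with a multihomogeneous basis. Let $F^\beta$ be its strand of degree $\beta$ in the variables indexed by $A$. This strand is a free resolution of $I_\beta$ over $R'$. Its basis corresponds to the basis elements of $F$ whose $A$-degree $\alpha$ satisfies $\alpha\le\beta$. Taking $\beta=0$ proves the first claim.

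Now let $B=\{v:\beta_v>0\}$ have $k\ge1$ elements. For $v\in B$, the subcomplex $x_vF^{\beta-\eps_v}$ of $F^\beta$ is spanned by the basis elements with $\alpha_v<\beta_v$. Hence
\[
    Q_v=F^\beta/x_vF^{\beta-\eps_v}\qquad\text{and}\qquad T=F^\beta\Big/\sum_{v\in B}x_vF^{\beta-\eps_v}
\]
are complexes of free $R'$-modules. Since $I_{\beta-\eps_v}\to I_\beta$ is injective, $Q_v$ is a resolution of $I_\beta/I_{\beta-\eps_v}$. The complex $T$ need not be a resolution, but $H_0(T)=M_\beta$. Its basis elements are those with $\alpha=\beta$, so $T_i$ is generated in degrees at most $r-|\beta|+i$. In particular, $M_\beta=0$ if $|\beta|>r$.

Form degreewise products of complexes over $R'$, with the signs of the tensor product. The surjections $Q_v\to T$ induce a map of complexes of free modules
\[
    \psi\colon Q=\bigodot_{v\in B}Q_v\longrightarrow T^{\odot k}.
\]
By the K\"unneth formula in each multidegree, $Q$ is a resolution of $\bigodot_v(I_\beta/I_{\beta-\eps_v})$, and $H_0(T^{\odot k})=M_\beta^{\odot k}$. Both modules are isomorphic to $M_\beta$, with a basis given by the monomials of $I_\beta$ that lie in no $I_{\beta-\eps_v}$. With these identifications, $H_0(\psi)$ is the identity.

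Let $G$ be the minimal free resolution of $M_\beta$. As $Q$ and $G$ are resolutions and all the complexes are free, the identity of $M_\beta$ lifts to chain maps $G\to Q$ and $T^{\odot k}\to G$. The composite $G\to Q\to T^{\odot k}\to G$ lifts the identity, so it is an isomorphism by minimality. Thus $G_i$ is a direct summand of $(T^{\odot k})_i$, which is generated in degrees at most $k(r-|\beta|)+i$.
\end{proof}

\subsection{Monomial primes \& symbolic squares}\label{sub:exact}~

The monomial ideals of regularity $1$ are those generated by variables.

\begin{theorem}\label{thm:prime}
Let $r\ge1$. If $P$ is generated by variables and $I$ is a monomial ideal with $\reg I\le r$, then
\[
    \reg(PI)\le\left\lfloor\frac{(r+1)^2}{4}\right\rfloor+1.
\]
For every $r$, equality is attained by a squarefree ideal $I$ with an $r$-linear resolution.
\end{theorem}
\begin{proof}
Let $P=(x_v:v\in A)$. The module $I/PI$ is annihilated by $P$, and over $R'$ it is $\bigoplus_{\beta\in\NN^A}x^\beta M_\beta$. If $1\le j=|\beta|\le r$, then $\beta$ has at most $j$ nonzero entries. By Proposition~\ref{pro:split}, the corresponding summand has regularity at most $j+j(r-j)\le\lfloor(r+1)^2/4\rfloor$. The summand with $\beta=0$ has regularity at most $r\le\lfloor(r+1)^2/4\rfloor$, and the summands with $|\beta|>r$ vanish. The bound now follows from (R3) and from (R2), applied to $0\to PI\to I\to I/PI\to0$.

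For $1\le m\le r$, take $P=V_1$ and $I=H(m-1,1,r+1-m)$. Proposition~\ref{pro:lower}(i) gives $\reg(PI)\ge m(r+1-m)+1$. Choose $m=\lfloor(r+1)/2\rfloor$.
\end{proof}

\begin{example}\label{exa:CH}
Conca and Herzog~\cite{CH} observed that $I=(a^2b,abc,bcd,cd^2)\subset K[a,b,c,d]$ has regularity $3$, while $(b,c)I$ has regularity $5$. By Theorem~\ref{thm:prime}, no larger value is possible. Here $M_{(1,1)}=(a,d)/(a^2,d^2)$ has regularity $2$, so Proposition~\ref{pro:split} holds with equality.
\end{example}

The same modules measure the difference between a squarefree ideal and its symbolic square.

\begin{theorem}\label{thm:square}
Let $r\ge1$. If $I$ is a squarefree monomial ideal with $\reg I\le r$, then
\[
    \reg I^{(2)}\le\left\lfloor\frac{(r+2)^2}{4}\right\rfloor.
\]
For every $r$, there is such an ideal with an $r$-linear resolution for which $I^{(2)}$ has a squarefree minimal generator of this degree.
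\end{theorem}
\begin{proof}
For $v\in[n]$, let $J_v$ be generated by $x_vI$ and by the minimal generators of $I$ not divisible by $x_v$. Set $N_v=I/J_v$. This module has a basis consisting of the monomials $w\in I$ such that $x_v$ divides $w$ and $w/x_v\notin I$. As $I$ is squarefree, $x_v$ divides such a monomial exactly once. By~\eqref{eq:symbolic}, $I^{(2)}=\bigcap_vJ_v$.

For nonempty $A\subseteq[n]$, let $N_A=\bigodot_{v\in A}N_v$. The degreewise product of the $n$ two-term complexes $I\to N_v$ yields, by the K\"unneth formula, an exact sequence
\[
    0\longrightarrow I^{(2)}\longrightarrow I\longrightarrow\bigoplus_{|A|=1}N_A\longrightarrow\bigoplus_{|A|=2}N_A\longrightarrow\cdots\longrightarrow N_{[n]}\longrightarrow0.
\]
The module $N_A$ is annihilated by $x_v$ for each $v\in A$, and it is isomorphic to $x^\beta M_\beta$ for $\beta=(1,\ldots,1)\in\NN^A$. If $|A|=k$, then Proposition~\ref{pro:split} and (R3) give $\reg N_A\le k+k(r-k)$. By (R2),
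\[
    \reg I^{(2)}\le\max\Bigl\{r,\ \max_{k\ge1}k(r+2-k)\Bigr\}=\left\lfloor\frac{(r+2)^2}{4}\right\rfloor.
\]

For $1\le m\le r$, Proposition~\ref{pro:lower}(ii) shows that the symbolic square of $H(m-1,1,r+1-m)$ has a squarefree minimal generator of degree $m(r+2-m)$. Choose $m=\lfloor r/2\rfloor+1$.
\end{proof}

\begin{remark}\label{rem:cook}
The extremal ideals in both theorems come from the case $t=1$ of Construction~\ref{con:H}. There the labelled face ideal is the uniform face ideal of $m$ isolated vertices with the singleton colouring, with each presence variable replaced by a product of $p$ variables.
\end{remark}

\section{Tolerance complexes}\label{sec:tolerance}

In this final section, we translate our results on symbolic powers into topology.

A simplicial complex $\Delta$ on $[n]$ is \emph{$d$-Leray} over $K$ if every induced subcomplex has vanishing reduced homology over $K$ in all dimensions at least $d$. By Hochster's formula, this holds if and only if the Stanley--Reisner ideal satisfies $\reg I_\Delta\le d+1$; see~\cite{KM}. The $t$-tolerance complex is
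\[
    \mT_t(\Delta)=\{\sigma\cup C:\sigma\in\Delta,\ C\subseteq[n],\ |C|\le t\}.
\]
The \emph{Erd\H{o}s--Gallai number} $\eta(r,s)$ is the largest number of non-isolated vertices in an $r$-uniform hypergraph whose covering number is $s$ and drops when any edge is deleted. Erd\H{o}s and Gallai~\cite{ErG} showed that $\eta(r,2)=\lfloor(r+2)^2/4\rfloor$.

\begin{corollary}\label{cor:tolerance}
Let $\Delta$ be $d$-Leray over $K$, and let $t\ge1$.
\begin{enumerate}
\item $\mT_t(\Delta)$ is $\bigl(\binom{d+t+2}{t+1}-2\bigr)$-Leray over $K$.
\item $\mT_1(\Delta)$ is $\bigl(\lfloor(d+3)^2/4\rfloor-1\bigr)$-Leray over $K$, and this bound is sharp for every $d$. In particular, the conjecture of Kim and Lew holds for $t=1$.
\end{enumerate}
\end{corollary}
\begin{proof}
A set $W$ is a non-face of $\mT_t(\Delta)$ if and only if $W\setminus C\notin\Delta$ whenever $|C|\le t$. By~\eqref{eq:symbolic}, the Stanley--Reisner ideal of $\mT_t(\Delta)$ is $\sq(I_\Delta^{(t+1)})$. Apply (R5) and Theorems~\ref{thm:symbolic} and~\ref{thm:square} with $r=d+1$. Sharpness in (ii) follows because the generator in Theorem~\ref{thm:square} is squarefree.
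\end{proof}

\begin{remark}\label{rem:conjecture}
By the theorem of Montejano and Oliveros~\cite{MO}, every minimal non-face of $\mT_t(\Delta)$ has at most $\eta(d+1,t+1)$ vertices. The example in Theorem~\ref{thm:symbolic} therefore shows that
\[
    \binom{d+t+2}{t+1}\le6\Bigl(1+\frac{t+1}{d+1}\Bigr)\eta(d+1,t+1).
\]
In particular, $\mT_t(\Delta)$ is $(12\,\eta(d+1,t+1)-2)$-Leray whenever $t\le d$. Whether the exact conjectured bound holds for $t\ge2$ remains open.
\end{remark}

\end{document}
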